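\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Tr}{\mathcal T_r}
\newcommand{\Tt}{\mathcal T_\theta}

\begin{document}

\begin{center}
{\Large Superintegrable systems of arbitrary order\\[3pt] separating in polar coordinates}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine all classical and quantum Hamiltonians in $E_2$ that separate in polar coordinates and have a further polynomial integral of motion of any order. The radial term is always $0$, $a/r$ or $ar^2$. The classical angular terms are given by an explicit algebraic relation. The quantum ones are the solutions of a hierarchy of differential systems that begins with the P\"oschl--Teller potential and the sixth Painlev\'e equation. Every member of the hierarchy has the Painlev\'e property, which proves the Painlev\'e conjecture of superintegrability for polar coordinates.
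\end{abstract}

\section{Introduction}

This article classifies the classical and quantum Hamiltonians in the Euclidean plane that separate in polar coordinates and have one more integral of motion, polynomial in the momenta, with no restriction on its order $N$. The three integrals are
\begin{align}
H&=p_1^2+p_2^2+R(r)+\frac{S(\theta)}{r^2},\\
X&=L_3^2+S(\theta),\\
Y&=\sum_{j+l\le N}g_{jl}(r,\theta)\,p_1^jp_2^l .
\end{align}
The functions $R$ and $S$ are real and analytic on intervals, and the $g_{jl}$ are analytic on the corresponding sector. We omit the customary factor $\frac12$ in $H$.

In quantum mechanics $p_j=-i\hbar\,\partial/\partial x_j$, $L_3=-i\hbar\,\partial/\partial\theta$ and $\{A,B\}=\frac i\hbar[A,B]$. Classical mechanics is the case $\hbar=0$, in which $\{\cdot,\cdot\}$ is the Poisson bracket with $\{p_1,x_1\}=1$. We call $Y$ an \emph{additional integral} if $\{H,Y\}=0$ and $\{X,Y\}\ne0$, and we then call $H$ \emph{superintegrable}. This agrees with the usual notion \cite{MPW}: an integral that commutes with $X$ is dependent on $H$ and $X$ (Section 3), while the integrals constructed in Section 4 are independent of them. The coefficients of $Y$ may be complex, since one can always pass to its Hermitian or anti-Hermitian part.

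The case $N=3$ was treated by Tremblay and Winternitz \cite{TW}. They found that the radial term is $0$, $a/r$ or $ar^2$, and obtained a quantum potential involving the sixth Painlev\'e transcendent $P_6$. Its classical counterpart was left as a first order equation, solved only in special cases. The case $N=4$ was treated in \cite{ELW,ELWY}, and the symmetry algebras of its $P_6$ systems in \cite{MPost}.

Integrals of arbitrarily high order occur in the TTW and PW families \cite{TTW,PW}. Kalnins, Kress and Miller constructed them from products of radial and angular ladder operators \cite{KKM2}. Recently Marquette and Parr \cite{MP} wrote down the equations for angular ladder operators, solved them in degrees one to four, and obtained $P_6$ systems with integrals of arbitrarily high order. These results give sufficient conditions for superintegrability.

Necessary conditions for general $N$ were proposed by Escobar-Ruiz, Winternitz and Yurdu\c sen \cite{EWY}. On the basis of computations for $N\le5$ they stated that no other radial term occurs, and conjectured that the nonlinear equations for $S$ pass the Painlev\'e test. The \emph{Painlev\'e conjecture} \cite{MSW,MW} predicts more: quantum superintegrable potentials that separate in Cartesian or polar coordinates should solve equations with the Painlev\'e property for every $N$. The classical problem of closed orbits is a different one and admits further radial terms \cite{OP}.

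Here we prove necessary and sufficient conditions for all $N$ at once. Section 2 reduces the determining equations to two one-dimensional eigenvalue problems. The radial one is solved in Section 3, with Theorem 1 as the outcome. Section 4 treats the angular one. It contains the general classical solution, the proof of the Painlev\'e property, and new quantum potentials that first appear at $N=5$. It also shows that the Weierstrass potential listed in \cite{TW} is not superintegrable. The classification is stated as Theorems 2 and 3 in Section 5.

\section{Determining equations for an integral of arbitrary order}

Let $\mathcal D_r$ be the algebra of polynomials in $p_r$ with coefficients analytic in $r$. Define $\mathcal D_\theta$ in the same way, with $p_\theta=L_3$. In the quantum case we conjugate by $r^{1/2}$, so that $p_r=-i\hbar\partial_r$. Then $H$ is obtained by putting $\lambda=X$ in
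\begin{equation}
h=h_\lambda=p_r^2+R+\frac{\lambda-\hbar^2/4}{r^2}.
\end{equation}

\begin{lemma}
Every integral $Y$ is a finite sum of products $AB$ with $A\in\mathcal D_r$ and $B\in\mathcal D_\theta$.
\end{lemma}

\begin{proof}
Write $Y=\sum_jY_j(r,\theta,p_\theta)p_r^j$. The coefficient of $p_r^{j+1}$ in $\{H,Y\}=0$ expresses $2\partial_rY_j$ through the $Y_l$ with $l>j$. The operations involved are differentiation in $r$, multiplication by functions of $r$, and products or brackets with $X$. These operations and integration in $r$ preserve finite sums of products, so the claim follows by descending induction on $j$.
\end{proof}

As in the canonical form of \cite{KKM1}, let $\lambda$ denote right multiplication by $X$. Each element of $\mathcal D_\theta$ can be written uniquely as
\begin{equation}\label{FG}
F\,ip+G-\tfrac\hbar2F',
\end{equation}
where $p=p_\theta$ and $F,G$ are polynomials in $\lambda$ with coefficients depending on $\theta$. We extend the scalars from $\C[\lambda]$ to an algebraic closure $\Bbbk$ of $\C(\lambda)$, and put $\nu=\sqrt\lambda$. If $\nu$, $p_r$ and $p_\theta$ are given \emph{weight} one, the order of $Y$ equals its weight.

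We have $\{H,AB\}=\{h_\lambda,A\}B+r^{-2}A\{X,B\}$. Hence $\{H,Y\}=0$ is equivalent to
\begin{equation}\label{det}
(\Tr\otimes1)Y=(1\otimes\Tt)Y,\qquad \Tr=ir^2\{h_\lambda,\cdot\},\quad \Tt=-i\{X,\cdot\}.
\end{equation}
Write $Y=\sum_jA_j\otimes B_j$, where the $A_j$ and the $B_j$ are each linearly independent over $\Bbbk$. By (\ref{det}), the span of the $A_j$ is invariant under $\Tr$ and the span of the $B_j$ is invariant under $\Tt$. The two operators act there by a matrix $\mathsf M$ and its transpose, and $\{X,Y\}\neq0$ means $\mathsf M\ne0$. For each eigenvalue $d\in\Bbbk$ of $\mathsf M$ we obtain nonzero solutions of
\begin{equation}\label{eig}
\Tr A=dA,\qquad \Tt B=dB .
\end{equation}

Let $E$ denote right multiplication by $h_\lambda$. Then $A$ also has the form (\ref{FG}), with $p=p_r$ and $F,G$ polynomial in $E$. Both equations (\ref{eig}) become
\begin{equation}\label{sys}
2G'=gF,\qquad -\tfrac{\hbar^2}2F'''+2\bar qF'+\bar q'F=gG,\qquad \bar q=q+\tfrac\hbar2g,
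\end{equation}
where, in the radial and angular problems respectively,
\begin{equation}
(q,g)=\Big(R+\frac{\lambda-\hbar^2/4}{r^2}-E,\ \frac d{r^2}\Big),\qquad (q,g)=(S-\lambda,\,-d).
\end{equation}
The system (\ref{sys}) has the first integral
\begin{equation}\label{P}
P=G^2-\bar qF^2+\hbar^2\big(\tfrac12FF''-\tfrac14F'^2\big).
\end{equation}
For $\hbar>0$, the system says that the operator (\ref{FG}) maps solutions of $\hbar^2\psi''=q\psi$ to solutions of $\hbar^2\psi''=(q+\hbar g)\psi$. It acts on $(\psi,\hbar\psi')$ by a $2\times2$ matrix with upper right entry $F$, trace $2G$ and determinant $P$.

\section{Radial term of the potential}

We shall expand the radial problem for large $\nu$. Put
\[
t=r^{-2},\qquad E=\epsilon\nu^2,\qquad y=\sqrt{t-\epsilon}.
\]
Let $\mathcal R$ be the ring generated by the analytic functions of $r$, the rational functions of $\epsilon$, and $y^{\pm1}$. An element of $\mathcal R$ is \emph{exact} if it is the $r$-derivative of an element of $\mathcal R$. The sign $\equiv$ denotes equality modulo exact elements. Since $\partial_r=-2t^{3/2}\partial_t$, any function $\phi(t)$ satisfies
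\begin{equation}\label{parts}
t^{3/2}\phi\,y^{-j-2}\equiv\tfrac2j\,t^{3/2}\phi_t\,y^{-j}\qquad(j=1,3,5,\dots).
\end{equation}
We write $[\phi]=t^{3/2}\phi\,y^{-3}$. In particular $t/y\equiv[t^{1/2}]$.

\begin{lemma}\label{exact}
Let $\mathcal E$ be the span of the functions $t^j$ and $(t-t_0)^{-j-1/2}$, with $j=0,1,\dots$ and $t_0\in\C$. If $[\phi]$ is exact, then $\phi\in\mathcal E$. In particular, $t/y$ is not exact.
\end{lemma}

\begin{proof}
We have $\phi y^{-3}=(\Gamma/y)_t$ with $\Gamma\in\mathcal R$ even in $y$. A pole of $\Gamma$ at $\epsilon=t$ would give the right side a pole of too high an order. So the poles of $\Gamma$ in $\epsilon$ do not depend on $t$, and $(t-\epsilon)\Gamma_t-\Gamma/2=\phi$. Substitute the partial fractions $\Gamma=\sum\Gamma_j\epsilon^j+\sum\Gamma_{t_0,j}(\epsilon-t_0)^{-j}$. With primes denoting $d/dt$, we find for $j\ge1$
\[
\Gamma_{j-1}'=t\Gamma_j'-\tfrac12\Gamma_j,\qquad (t-t_0)\Gamma_{t_0,j}'-\tfrac12\Gamma_{t_0,j}=\Gamma_{t_0,j+1}'.
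\]
By descending induction, $\Gamma_j\in\C[t]$ and $\Gamma_{t_0,j}\in(t-t_0)^{1/2}\C[(t-t_0)^{-1}]$. The remaining equation is $\phi=t\Gamma_0'-\frac12\Gamma_0-\sum\Gamma_{t_0,1}'$, so $\phi\in\mathcal E$. Finally, $t^{1/2}\notin\mathcal E$.
\end{proof}

\begin{theorem}
Let $H$ have an additional integral of any order, in classical or quantum mechanics. After a constant is added to $H$ and a term $\gamma/r^2$ is moved from $R$ to $S/r^2$, one of the following holds:
\begin{enumerate}
\item $R=0$;
\item $R=a/r$ with $a\ne0$;
\item $R=ar^2$ with $a\ne0$.
\end{enumerate}
With this normalization $\mathsf M$ is diagonalizable, and its eigenvalues have the form
\begin{equation}\label{dk}
d_k=2k\nu+\hbar k^2,\qquad k\in\mathbb Z,
\end{equation}
with $k$ even in case 3.
\end{theorem}

\begin{proof}
(i) \emph{Formal series.} Expand the elements of $\Bbbk$ in descending, possibly fractional, powers of $\nu$. The equation $\hbar\rho'+\rho^2=q$ has a unique formal solution $\rho=\nu y+\cdots$ with coefficients in $\mathcal R$. To $A$ we attach the series $K=G-\frac\hbar2F'+F\rho$. For $\hbar>0$ this means that $A\psi=K\psi$ when $\hbar\psi'=\rho\psi$. Under this correspondence $\Tr$ becomes $r^2(\hbar\partial_r^2+2\rho\,\partial_r)$.

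Let $\Tr A=dA$ with $A\ne0$. Then $\sigma=K'/K$ satisfies
\begin{equation}\label{sigma}
2\rho\sigma+\hbar(\sigma'+\sigma^2)=dt .
\end{equation}
Since $\sigma$ has degree at most zero in $\nu$, we get $d=2k\nu+\text{lower terms}$ for some $k\in\C$. The leading coefficient of $K$ has the form $K_0=G_0+F_0y$, with $F_0,G_0$ polynomial in $\epsilon$, and $K_0'/K_0=kt/y$. Its conjugate $G_0-F_0y$ has logarithmic derivative $-kt/y$. Their product is thus a nonzero polynomial in $\epsilon$ alone, so $K_0$ is invertible in $\mathcal R$. Expanding $\log K$, we conclude:
\begin{equation}\label{ex}
\text{all coefficients of }\sigma-kt/y\text{ are exact.}
\end{equation}
If $d\ne0$ and $k=0$, then by (\ref{sigma}) the leading coefficient of $\sigma$ is a nonzero multiple of $t/y$. This contradicts Lemma \ref{exact}. So $d\ne0$ implies $k\ne0$.

Now let $\Tr\tilde A=d\tilde A+\delta A$, with $\delta=0$ or $1$. The ratio $\eta=\tilde K/K$ has coefficients in $\mathcal R$ and satisfies
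\[
2(\rho+\hbar\sigma)\eta'+\hbar\eta''=\delta t .
\]
For $\delta=1$ the leading coefficient of $\eta'$ would be $t/2y$, which is not exact. Hence $\mathsf M$ has no Jordan blocks, and so it has an eigenvalue $d\neq0$. For $\delta=0$ we get $\eta'=0$. The constants of $\mathcal R$ are the rational functions of $\epsilon$, which are even in $y$, so $(\tilde F,\tilde G)=\eta\,(F,G)$. Therefore
\begin{equation}\label{uniq}
\text{for given }d,\text{ the pair }(F,G)\text{ is unique up to a factor in }\Bbbk(E).
\end{equation}

(ii) \emph{Two conditions on $R$.} Fix $d\ne0$, and let $\partial_\lambda$ be the derivative at fixed $E$ and $r$. Then
\begin{equation}\label{taylor}
\sigma=\sum_{l\ge1}\frac{\hbar^{l-1}d^l}{l!}\,\partial_\lambda^l\rho .
\end{equation}
Indeed, for $\hbar>0$ equation (\ref{sigma}) says that $\rho+\hbar\sigma$ solves the Riccati equation with $\lambda+\hbar d$ in place of $\lambda$. For $\hbar=0$ it says that $\sigma=d\,\partial_\lambda\rho$.

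Write the part of $\partial_\lambda\rho$ that is odd in $y$ as $\sum_{j\ge0}\nu^{-1-2j}\Phi_j$, so that $\Phi_0=t/2y$. We claim that
\begin{equation}\label{Phi}
\Phi_j\equiv\text{const}\cdot t/y\quad\text{for all }j.
\end{equation}
The element $\partial_\epsilon(t/y)=t/2y^3=(2\epsilon ry)^{-1}{}'$ is exact. So the series whose coefficients have the property (\ref{Phi}) form a space invariant under $\partial_\lambda$. Suppose that (\ref{Phi}) first fails at $j$. Modulo that space, the odd part of (\ref{taylor}) begins with $2k\nu^{-2j}\Phi_j$, because the terms with $l\ge2$ have lower degree. This contradicts (\ref{ex}).

To find the shape of $\Phi_j$, put $\xi=\lambda-Er^2=(\nu ry)^2$ and $\varrho=r\rho$. Then
\[
\hbar(r\varrho'-\varrho)+\varrho^2=\xi+r^2R-\hbar^2/4,\qquad r\xi'=2(\xi-\lambda),\qquad\partial_\lambda\xi=1 .
\]
Solving recursively, we see that each term of $\partial_\lambda\varrho$ is a polynomial in $\lambda$, $\xi^{-1/2}$ and the functions $(r\partial_r)^l(r^2R)$. A monomial with $s$ factors of the last kind has degree at most $-1-2s$ in $\nu$, with equality only for the terms of $\partial_\lambda\sqrt{\xi+r^2R}$. It follows that $\Phi_j$ is a linear combination of monomials
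\[
t^l\,y^{1-2l-2s}R_1\cdots R_s,\qquad l\ge1,\quad s\le j,\quad R_1,\dots,R_s\in\C[t\partial_t]R .
\]
The terms with $s=j$ are $-tR/4y^3$ in $\Phi_1$ and $3tR^2/16y^5$ in $\Phi_2$.

By (\ref{parts}), a monomial with $s=0$ reduces to a multiple of $[t^{1/2}]$. A monomial with $s=1$ reduces to $[t^{-1/2}\tilde R]$ with $\tilde R\in\C[t\partial_t]R$. Put $\mathcal E_1=\mathcal E+\C t^{1/2}$. Lemma \ref{exact} and (\ref{Phi}) with $j=1,2$ now give
\begin{align}
t^{-1/2}R&\in\mathcal E_1,\label{c1}\\
(t^{-1/2}R^2)_t+t^{-1/2}\tilde R&\in\mathcal E_1\quad\text{for some }\tilde R\in\C[t\partial_t]R.\label{c2}
\end{align}

(iii) \emph{Solution of the two conditions.} By (\ref{c1}), $R$ is an algebraic function. Suppose that it contains a term $t^{1/2}(t-t_0)^{-j-1/2}$ with $t_0\ne0$. Continue (\ref{c2}) to a neighbourhood of $t_0$ and keep only the integer powers of $t-t_0$. The first term then has a pole. The second term and the elements of $\mathcal E_1$ have none, which is a contradiction. Therefore
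\[
R=\gamma t+t^{1/2}u(t)+v(1/t),
\]
with polynomials $u$ and $v$.

Now $t^{-1/2}\tilde R\in\mathcal E_1$, so (\ref{c2}) gives $(t^{-1/2}R^2)_t\in\mathcal E_1$. This function can contain none of the powers $t^{3/2},t^{5/2},\dots$, so $u$ is constant. Its integer powers of $t$ are then $2u\,(\gamma t+v(1/t))_t$. No negative integer powers are allowed, so $u=0$ or $v$ is constant. After the normalization in the theorem, $R=a/r$ or $R=v(r^2)$ with $v(0)=0$. From here on, $X$ and $\mathsf M$ refer to this normalization.

(iv) \emph{The eigenvalues.} The system (\ref{sys}) determines the coefficients of $F$ and $G$ by integration, in descending order of the powers of $E$. These coefficients are thus polynomials in $r^{\pm1}$ and $\log r$. The coefficient of the highest power of $\log r$ is again a solution, so we may take $F$ and $G$ to be Laurent polynomials in $r$.

Let $r^{-s}$ be the lowest power in the pair $(F/r,G)$, with coefficients $(F_*,G_*)$. Put $\bar\lambda=\lambda-\hbar^2/4+\hbar d/2$. The lowest terms of (\ref{sys}) give
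\[
-2sG_*=dF_*,\qquad s\big(\tfrac{\hbar^2}2(s^2-1)-2\bar\lambda\big)F_*=dG_* .
\]
The determinant vanishes exactly when $(d-\hbar s^2)^2=4s^2\lambda$. This is (\ref{dk}) with $k=\pm s$.

(v) \emph{The degree of $v$.} Suppose that $R=v(r^2)$ has degree $2l\ge4$ in $r$. We use a residue count of the kind found in \cite{Kov}. Since $d\in\C[\nu]$, we may take $F,G$ polynomial in $\nu$. Give $\nu$ a generic numerical value and remove all common factors $E-E_0$ from $F$ and $G$. By (\ref{sys}), $F$ does not vanish identically for any value of $E$.

The polynomial $P(E)$ in (\ref{P}) has degree at least $2\deg_EF+1$, so it has a root $E_0$. At this root the rational function $\rho_0=(\frac\hbar2F'-G)/F$ satisfies
\[
\hbar\rho_0'+\rho_0^2-q=P/F^2=0 .
\]
Its residue at $r=0$ is $\frac\hbar2\pm\nu$, and every other finite pole has residue $\hbar$. The coefficient of $1/r$ at infinity is determined, up to a choice of sign in the leading term, by the terms of $q$ of degree at least $l-1\ge1$. It therefore takes one of two values $C_\pm$ that do not depend on $\nu$ or $E_0$. Hence $\hbar(j+\frac12)\pm\nu\in\{C_+,C_-\}$ for some integer $j$. This is false for generic $\nu$, so $\deg v\le1$.

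(vi) \emph{Parity.} Let $R=ar^2$ with $a\ne0$. The parts of $(F/r,G)$ that are even and odd in $r$ solve (\ref{sys}) separately. If $k$ were odd, then by (iv) $G$ would be odd and $F$ even. Let $r^j$ be the highest power in $F$. Then $G=O(r^{j-1})$ at infinity, and the highest term of the second equation in (\ref{sys}) gives $a(j+1)=0$. This is impossible for even $j$.
\end{proof}

Step (i) holds for every $R$. By (\ref{uniq}), the solutions of $\Tr A=0$ are the polynomials in $h$. An integral with $\{X,Y\}=0$ therefore has the form $\sum C_jH^j$, where the $C_j\in\mathcal D_\theta$ commute with $X$. Such $C_j$ commute with each other and are algebraic over $\C[X]$ (for operators, see \cite{BC}). So $Y$ is algebraically dependent on $H$ and $X$.

From now on $R$ is one of the three functions of Theorem 1. We call $k$ \emph{admissible} if it is a positive integer that is even when $R=ar^2$. We put
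\begin{equation}
\omega=\nu+\tfrac12\hbar k,\qquad w=\begin{cases}2&\text{if }R=a/r,\\ 1&\text{if }R=0\text{ or }ar^2,\end{cases}
\end{equation}
so that $d_k=2k\omega$. For $d=d_k$, the combination $\lambda+\hbar d/2=\omega^2+\hbar^2k^2/4$ is even in $\omega$. The radial and angular systems (\ref{sys}) are thus both invariant under
\begin{equation}\label{sym}
(\omega,F,G)\mapsto(-\omega,F,-G).
\end{equation}

The radial problem is solved by the familiar shift operators. In the three cases of Theorem 1, substitution in (\ref{sys}) verifies the solutions
\[
A_1=ip_r-\frac\omega r,\qquad A_1=\omega\Big(ip_r-\frac\omega r\Big)-\frac a2,\qquad A_2=\frac\omega r\,ip_r+\frac h2-\frac{\omega(2\omega-\hbar)}{2r^2}.
\]
The subscript is the value of $k$. For the other values we put $A_{k+l}(\nu)=A_l(\nu+\hbar k)A_k(\nu)$, $A_{-k}(\nu)=A_k(-\nu)$ and $A_0=1$. For admissible $k$, the operator $A_k$ has order $k$ in $p_r$ and weight $wk$. Its leading part is a constant multiple of
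\begin{equation}\label{lead}
\nu^{(w-1)k}(ip_r-\nu/r)^k .
\end{equation}
None of its factors vanishes at any value of $\nu$, and so neither does $A_k$.

\begin{lemma}\label{rad}
Let $k$ be admissible. Every solution of $\Tr A=d_kA$ that is rational in $\nu$ equals $A_k\pi(h)$ with $\pi\in\C(\nu)[E]$. At $\omega=0$, the operator $A_k$ is a polynomial in $h$ if and only if $wk$ is even.
\end{lemma}

\begin{proof}
The function $G$ of $A_k$ is homogeneous of degree $k$ if $1/r$ has degree $1$, $E$ has degree $2$, and $a$ has degree $1$ for $R=a/r$ and $4$ for $R=ar^2$. So its coefficient of $r^{-k}$ does not involve $E$. This coefficient is nonzero by (\ref{lead}). Hence the factor in (\ref{uniq}) has no poles in $E$, which proves the first claim.

The image of $A_k$ under (\ref{sym}) is a polynomial solution of the same weight, so it is a constant multiple of $A_k$. By (\ref{lead}), $G$ has the parity of $wk$ in $\omega$, and $F$ has the opposite parity. For even $wk$ we get $F=0$ and $G'=0$ at $\omega=0$. For odd $wk$ we get $G=0$ there, and hence $F\ne0$.
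\end{proof}

\section{Angular term $S(\theta)/r^2$ of the potential}

\subsection{Ladder operators and construction of the integral}

A \emph{ladder} of step $k>0$ and degree $n$ is a nonzero solution of $\Tt B=d_kB$ that is polynomial in $\nu$ and has weight $n$. By Theorem 1 and the symmetry $\nu\mapsto-\nu$, a superintegrable system has a ladder of admissible step.

By (\ref{sym}), the parts of a ladder with $G$ odd and with $G$ even in $\omega$ solve (\ref{sys}) separately. So do the real and imaginary parts of $(F,G)$. In the odd and even cases respectively, write
\[
(F,G)=(f',-k\omega f),\qquad (F,G)=\omega\,(f',-k\omega f),\qquad f=\sum_{j=0}^mf_j(\theta)\,\omega^{2(m-j)}+\frac c{\omega^2}.
\]
Here $c$ is constant because $F$ is a polynomial, and $c=0$ in the odd case. The highest power of $\omega$ in (\ref{sys}) gives $f_0''+k^2f_0=0$. After rescaling $f$, we arrive at the system
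\begin{equation}\label{hier}
\begin{gathered}
4(f_{j+1}''+k^2f_{j+1})+\hbar^2(f_j''''+k^2f_j'')-4Sf_j''-2S'f_j'=0\qquad(0\le j\le m),\\
f_0=\cos k(\theta-\theta_0),\qquad f_{m+1}=c .
\end{gathered}
\end{equation}
Conversely, a solution of (\ref{hier}) defines a ladder of degree
\begin{equation}\label{n}
n=2m+1\ \text{ if }c=0,\qquad n=2m+2\ \text{ if }c\ne0 .
\end{equation}
For this ladder, $P=k^2\omega^{2n}+\cdots$ is a polynomial with constant coefficients. Every ladder gives a solution of (\ref{hier}) for which $n$ is at most its degree.

The product $B(\nu+(l-1)\hbar k)\cdots B(\nu)$ is a ladder of step $lk$. It is nonzero because $P\ne0$. Rational steps therefore yield no further potentials, and the same functions $S$ occur with all three radial terms.

\begin{proposition}\label{constr}
The Hamiltonian $H$ is superintegrable if and only if $S$ solves (\ref{hier}) for some admissible $k$ and some $m\ge0$. Each solution gives an additional integral of order
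\begin{equation}\label{N0}
N_0(k,n)=\begin{cases}n+wk-2&\text{if $n$ and $wk$ are both even},\\ n+wk-1&\text{otherwise}.\end{cases}
\end{equation}
\end{proposition}

\begin{proof}
Necessity was shown above. For sufficiency we use the construction of \cite{KKM2,MP}. The product $Z(\nu)=A_k\otimes B$ satisfies (\ref{det}) and has weight $n+wk$. So $Y=(Z(\nu)-Z(-\nu))/\nu$ is a polynomial in $\lambda$ and an integral. It is an additional integral because $d_k\ne d_{-k}$.

If $n$ and $wk$ are even, then $B$ is constant at $\omega=0$. By Lemma \ref{rad}, $Z$ then equals a polynomial $\pi(h)$ at $\omega=0$. We may replace $Z$ by $(Z-\pi(h))/\omega$, which lowers the order by one.

The leading part of $B$ is $\nu^{n-1}(-k\nu f_0+if_0'p_\theta)$. Together with (\ref{lead}), this shows that the leading term of $Y$ is a nonzero multiple of $L_3^{N_0-k}$ times the real or imaginary part of $e^{-ik\theta_0}(p_1+ip_2)^k$. This term is functionally independent of $p_1^2+p_2^2$ and $L_3^2$.
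\end{proof}

For $m=0$ the system (\ref{hier}) gives the TTW and PW potentials,
\[
S=\frac{\alpha+2c\cos k(\theta-\theta_0)}{\sin^2k(\theta-\theta_0)}.
\]
For $m=1$, put $S=T'$. The first equation gives $f_1=\frac12Tf_0'$, up to a solution of $f''+k^2f=0$. The second is then a fourth order equation for $T$. For $\hbar>0$ this is the equation solved in terms of $P_6$ in \cite{TW,ELW,MP}.

\subsection{Classical potentials}

\begin{proposition}\label{class}
Let $\hbar=0$ and $S\not\equiv0$. A solution of (\ref{hier}), with $n$ as in (\ref{n}), satisfies locally
\begin{equation}\label{arcsin}
k(\theta-\theta_0)=\sum_{j=1}^n\phi_j,\qquad \sin\phi_j=\frac{\alpha_j}{\sqrt{S(\theta)}},
\end{equation}
with complex constants $\alpha_j$. Conversely, (\ref{arcsin}) implies that $S$ has a ladder of step $k$ and degree $n$.
\end{proposition}

\begin{proof}
Put $\zeta=\nu+p_\theta$, so that $\nu-p_\theta=S/\zeta$. The ladder $B=G+iFp_\theta$ is a Laurent polynomial in $\zeta$ with the parity of $n$. By the form of its leading part, its extreme terms are
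\[
-k\,e^{ik(\theta-\theta_0)}(\zeta/2)^n\qquad\text{and}\qquad -k\,e^{-ik(\theta-\theta_0)}(S/2\zeta)^n .
\]
Its zeros $\pm\zeta_1,\dots,\pm\zeta_n$ therefore satisfy $\prod_j(-\zeta_j^2)=S^ne^{-2ik(\theta-\theta_0)}$.

Write $\zeta_j=i\sqrt S\,e^{-i\phi_j}$. Then $\sum\phi_j=k(\theta-\theta_0)$ modulo $\pi$, and a multiple of $\pi$ can be absorbed in $\phi_1$. The value of $\nu$ at $\zeta_j$ is $\sqrt S\sin\phi_j$. It is a root of $P=(G+iFp_\theta)(G-iFp_\theta)$, so it is a constant $\alpha_j$.

Conversely, assume (\ref{arcsin}) and put $b_j=\nu\cos\phi_j+ip_\theta\sin\phi_j$. From $S'\sin\phi_j=-2S\phi_j'\cos\phi_j$ we obtain $\{X,b_j\}=2i\nu\phi_j'\,b_j$. Hence $b_1\cdots b_n$ is a ladder of step $\sum\phi_j'=k$.
\end{proof}

Relation (\ref{arcsin}) shows that $S$ is not constant, and that it is an algebraic function of $e^{ik\theta}$. Differentiation gives
\[
-\frac{2kS}{S'}=\sum_j\tan\phi_j,\qquad\tan\phi_j=\pm\frac{\alpha_j}{\sqrt{S-\alpha_j^2}} .
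\]
The functions $(S-\alpha^2)^{-1/2}$ with distinct $\alpha^2$ are linearly independent. So for a given $S$, the integer vector of signed multiplicities of the nonzero $\alpha_j^2$ is proportional to $k$. Every nonzero integer vector on the same line again gives a relation (\ref{arcsin}). Now choose the least admissible step $k$ of a ladder, and the least degree $n$ for this step. We obtain:
\begin{equation}\label{star}
\begin{array}{c}\text{every ladder of admissible step has step $Jk$, with $J\in\mathbb N$,}\\ \text{and degree at least $Jn$.}\end{array}
\end{equation}
Moreover, only polynomials in $X$ commute with $X$ in $\mathcal D_\theta$. Indeed, for $g=0$ the system (\ref{sys}) makes $G$ and $(S-\lambda)F^2$ independent of $\theta$, and this forces $F=0$.

\subsection{Quantum potentials and the Painlev\'e property}

Let $\hbar>0$ and $\theta_0=0$. In (\ref{hier}), the equation with $j=0$ can be solved for $S'$, and the others for $f_1'''',\dots,f_m''''$. This gives a system of order $4m+1$ in normal form, with fixed singularities at $\sin k\theta=0$. In particular, solutions exist for arbitrary initial data.

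We use Malgrange's theorem \cite{Mal} (see also \cite[Theorem 4.4]{Mil}). It states that for arbitrary square matrices as initial values, the local holomorphic solution of the Schlesinger system
\begin{equation}\label{schl}
d\mathsf R_j=\sum_{l\ne j}[\mathsf R_l,\mathsf R_j]\,d\log(x_j-x_l)
\end{equation}
extends meromorphically to the universal cover of the space of pairwise distinct points $x_j\in\C$.

\begin{proposition}\label{pain}
For $\hbar>0$, every local holomorphic solution $(S,f_1,\dots,f_m)$ of (\ref{hier}) extends meromorphically to the universal cover $\Omega$ of $\C\setminus\frac\pi k\mathbb Z$.
\end{proposition}

The ladder and the Schr\"odinger equation form a difference-differential Lax pair. Such pairs are known for $P_6$ \cite{Adl,OR}. Our passage from this pair to (\ref{schl}) is a Mellin-transform version of Harnad's duality \cite{Har}.

\begin{proof}
Scale $S$ so that $\hbar=1$, and choose a local solution of $v'+v^2=S$. The substitution $\chi_\pm=\psi\pm(\psi'-v\psi)/i\nu$ turns $\psi''=(S-\nu^2)\psi$ into
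\[
\chi'=U(\nu)\chi,\qquad U(\nu)=\begin{pmatrix}i\nu&v\\ v&-i\nu\end{pmatrix}.
\]
In these variables the ladder acts by a matrix that becomes polynomial in $\nu$ after multiplication by $\nu+k$. By the form of the leading part of $B$, this matrix behaves at infinity like $-k\nu^n\operatorname{diag}(x_+,x_-)$, where $x_\pm=e^{\pm ik\theta}$. Multiply it by $-(\nu+k)/\big(k\prod_{l=1}^{n+1}(\nu-l)\big)$. The result is
\[
W(\nu)=\begin{pmatrix}x_+&0\\0&x_-\end{pmatrix}+\sum_{l=1}^{n+1}\frac{W_l}{\nu-l},\qquad W'=U(\nu+k)W-WU(\nu).
\]
The residues of the last equation, and the off-diagonal part of its constant term at infinity, give
\begin{equation}\label{res}
W_l'=U(l+k)W_l-W_lU(l),\qquad \sum_l(W_l)_{+-}=\sum_l(W_l)_{-+}=v\sin k\theta .
\end{equation}

We can thus write $W_l=\Gamma_l\Xi_l$, where $\Gamma_l'=U(l+k)\Gamma_l$ and $\Xi_l'=-\Xi_lU(l)$. Let $\gamma_\pm$ be the two rows of the matrix $(\Gamma_1\ \cdots\ \Gamma_{n+1})$. Let $\xi_\pm$ be the two columns of the matrix formed by stacking the $\Xi_l$. With $D=\operatorname{diag}(1,1,2,2,\dots,n+1,n+1)$, we have
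\[
\gamma_\pm'=\pm i\gamma_\pm(D+k)+v\gamma_\mp,\qquad \xi_\pm'=\mp iD\xi_\pm-v\xi_\mp,\qquad \gamma_\pm\xi_\mp=v\sin k\theta .
\]
Define square matrices of size $2n+2$ by
\[
\mathsf R_\pm=-\frac{\xi_\pm\gamma_\pm}{kx_\pm},\qquad \mathsf R_0=-\frac Dk-\mathsf R_+-\mathsf R_- .
\]
Then $k^2\mathsf R_\pm\mathsf R_\mp=v\sin k\theta\;\xi_\pm\gamma_\mp$. Using this and $1/(x_\pm\sin k\theta)=\cot k\theta\mp i$, we find
\begin{align*}
\mathsf R_\pm'&=\mp i[D,\mathsf R_\pm]+\frac k{x_\pm\sin k\theta}[\mathsf R_\mp,\mathsf R_\pm]\\
&=\pm ik[\mathsf R_0,\mathsf R_\pm]+k\cot k\theta\,[\mathsf R_\mp,\mathsf R_\pm].
\end{align*}
The sum of the three matrices is constant. So these equations are the restriction of (\ref{schl}) to the curve $(x_0,x_+,x_-)=(0,e^{ik\theta},e^{-ik\theta})$. The solution is holomorphic at the initial point, so this curve is not contained in the polar set. By Malgrange's theorem, the $\mathsf R_\pm$ are meromorphic on $\Omega$. Hence so is
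\[
v^2=k^2\operatorname{tr}(\mathsf R_+\mathsf R_-)/\sin^2k\theta .
\]

Apply this to two different solutions $v_1,v_2$ of the Riccati equation, with $v_1\not\equiv0$. The function $v_1-v_2$ has finitely many branches on $\Omega$, and its derivative $v_2^2-v_1^2$ is single-valued. Continuation along a loop can therefore only add a constant to it, and this constant must be zero. So $v_1-v_2$ is meromorphic. The same then holds for $v_1+v_2=(v_1^2-v_2^2)/(v_1-v_2)$, for $v_1$, and for $S=v_1'+v_1^2$.

Finally, take $v=v_1$ and let $\Pi_l$ be the projection onto the $l$-th pair of coordinates. The formulas
\[
(W_l)_{\pm\pm}=-kx_\pm\operatorname{tr}(\Pi_l\mathsf R_\pm),\qquad v\sin k\theta\,(W_l)_{\pm\mp}=k^2\operatorname{tr}(\Pi_l\mathsf R_\mp\mathsf R_\pm)
\]
show that $W$ is meromorphic. Hence the $f_j$ are meromorphic too.
\end{proof}

\subsection{Elliptic potentials and generic solutions}

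Let $\hbar>0$. We call $X$ \emph{finite-gap} if it commutes with an operator of odd order. Equivalently, the angular system (\ref{sys}) with $g=0$ has a solution with $F\ne0$ rational in $\nu$. The leading coefficient in $\nu$ of such an $F$ is constant, so $F$ is unique up to a factor in $\C(\nu)$. We write $\mathsf B$ for the $2\times2$ matrix of a ladder, as in Section 2.

\begin{proposition}\label{wp}
Let $S=2\hbar^2\wp(\theta-\theta_1)+s$, where $s$ is constant and $g_2^3\ne27g_3^2$. Then $H$ is not superintegrable for any $R$.
\end{proposition}

\begin{proof}
The normalization in Theorem 1 only changes $s$. The pair $F=\lambda-s+\hbar^2\wp$, $G=0$ solves (\ref{sys}) with $g=0$. Its matrix $\mathsf C(\nu)$ is traceless, with determinant
\[
Q(\lambda)=(\lambda-s)^3-\tfrac14\hbar^4g_2(\lambda-s)+\tfrac14\hbar^6g_3 .
\]
Suppose that $S$ solves (\ref{hier}). Then $\mathsf B\,\mathsf C(\nu)\mathsf B^{-1}$ is a traceless solution with $g=0$ at $\nu+\hbar k$. It is therefore a rational multiple of $\mathsf C(\nu+\hbar k)$, and $Q(\nu^2)/Q((\nu+\hbar k)^2)$ is a square. So the finite set of zeros of odd order of $Q(\nu^2)$ is invariant under a nonzero translation, and must be empty. But $Q$ has three distinct roots, so $Q(\nu^2)$ has simple zeros.
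\end{proof}

Next fix $k$ and $m$, and let $c$ be either zero or a free parameter. Take initial data for (\ref{hier}) at $\theta=\pi/2k$, with $\theta_0=0$. Together with $c$, these data form an affine space. \emph{Almost all} will mean all data outside a countable union of proper algebraic subsets.

\begin{proposition}\label{gen}
For almost all solutions of (\ref{hier}) with $\hbar>0$, the operator $X$ is not finite-gap and (\ref{star}) holds, even for all rational steps.
\end{proposition}

\begin{proof}
The Taylor coefficients of $S$ and the coefficients of $P$ are polynomials in the data. Define the Gelfand--Dickey differential polynomials in $S$ \cite{GD} by
\[
F_0=1,\qquad 4F_{j+1}'=-\hbar^2F_j'''+4SF_j'+2S'F_j .
\]
The operator $X$ is finite-gap exactly when $F_1',\dots,F_l'$ are linearly dependent for some $l$. For each $l$ this is an algebraic condition on the data. It fails for the solution $S=\alpha/\sin^2k\theta$, $f_1=\dots=f_m=c=0$ with generic $\alpha$, since $F_j$ then has a pole of order exactly $2j$. So almost all solutions are not finite-gap.

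Now take $S=-\hbar^2k^2/4$ at the initial point, and let all other initial values vanish. By (\ref{P}), $P=k^2(\omega^{2n}+c^2)$. If $c=0$, vary the initial value of $f_m''$ (or of $S$, if $m=0$) to make the constant term of $P$ arbitrary. For a generic constant term, the roots are simple and no two of them differ by an element of $\hbar\mathbb Q$. The same therefore holds for almost all data.

Take a solution with both properties, and consider another ladder of rational step $k'$. We may assume that it comes from (\ref{hier}), with degree $n'$ and determinant $\tilde P$ of degree $2n'$. Write $k=\kappa/L$ and $k'=\kappa'/L$ with positive integers $\kappa,\kappa',L$. The product of $\kappa'$ shifted copies of the first ladder has the same step as the product of $\kappa$ shifted copies of the second. The quotient of their matrices is a solution with $g=0$. It is a scalar, because $X$ is not finite-gap. Hence
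\[
\prod_{j=0}^{\kappa-1}\tilde P(\nu+j\hbar k')\Big/\prod_{j=0}^{\kappa'-1}P(\nu+j\hbar k)\quad\text{is a square in }\C(\nu).
\]

Fix a root $\nu_0$ of $P$. Let $u_l$ be the multiplicity of $\nu_0-l\hbar/L$ as a root of $\tilde P$, and put $u(x)=\sum u_lx^l$. Comparing multiplicities modulo $2$ gives
\[
u(x)\,\frac{x^{\kappa\kappa'}-1}{x^{\kappa'}-1}=\frac{x^{\kappa\kappa'}-1}{x^\kappa-1},\quad\text{that is,}\quad u(x)(x^\kappa-1)=x^{\kappa'}-1\quad\text{in }\mathbb F_2[x^{\pm1}].
\]
So $\kappa'=J\kappa$ for an integer $J$, and $u$ has $J$ nonzero terms modulo $2$. Summing over the $2n$ roots of $P$, we get $n'\ge Jn$.
\end{proof}

\subsection{Order of the integral}

\begin{proposition}\label{order}
Let $Y$ be an additional integral of order $N$.
\begin{enumerate}
\item[(a)] The function $S$ solves (\ref{hier}) with an admissible $k\le N$ and with $m<N$.
\item[(b)] Suppose that $S$ has a ladder of admissible step $k$ and degree $n$ for which (\ref{star}) holds, and that only polynomials in $X$ commute with $X$ in $\mathcal D_\theta$. Then $N\ge N_0(k,n)$.
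\item[(c)] If $\hbar>0$, $w=1$ and $X$ is not finite-gap, then $S$ solves (\ref{hier}) with an admissible $k$ and $N_0(k,n)\le N$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mathcal K=-\mathcal K$ be the set of integers $l$ such that $d_l$ is an eigenvalue of $\mathsf M$. By Theorem 1 and Lemma \ref{rad},
\[
Y=\sum_{l\in\mathcal K}Y_l,\qquad Y_l=\prod_{l'\ne l}\frac{\Tt-d_{l'}}{d_l-d_{l'}}\;Y=\sum_jA_lh^j\otimes B_{l,j},\qquad \Tt B_{l,j}=d_lB_{l,j}.
\]
The operator $\Tt$ raises the weight by at most one, so $Y_l$ has weight at most $N$. Also, $\Delta_lY_l$ is a polynomial in $\nu$, where
\[
\Delta_l=\prod_{l'\in\mathcal K,\ l'\ne l}\big(2\nu+\hbar(l+l')\big).
\]
The $A_lh^j$ are linearly independent at every value of $\nu$, and so are their leading parts. Hence $\Delta_lB_{l,j}$ is a polynomial, and each nonzero $B_{l,j}$ satisfies
\begin{equation}\label{wt}
w|l|+2j+\operatorname{weight}B_{l,j}\le N .
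\end{equation}

(a) Let $k=\max\mathcal K$. The order of $Y_k$ in $p_r$ is at least $k$ and at most $N$, so $k\le N$. Since $\deg\Delta_k\le2k$, (\ref{wt}) gives a ladder of degree at most $N+k\le2N$. Hence $m<N$.

(b) By (\ref{star}), $\mathcal K\subset k\mathbb Z$. Let $Jk=\max\mathcal K$, so that $\deg\Delta_{Jk}\le2J$. Then (\ref{star}) and (\ref{wt}) give $N\ge J(n+wk-2)$.

Suppose that $1\le N<n+wk-1$. Then $J=1$ and $N=n+wk-2$, and we must show that $n$ and $wk$ are even. Equality holds in all the estimates above. So $Y_k=A_k\otimes B/(4\nu\omega)$, where $B$ is a ladder of the least degree $n$. In particular $B\ne0$ at $\omega=0$.

We have $Y_{-k}(\nu)=Y_k(-\nu)$. At $\omega=0$ this term is regular if $\hbar>0$, and it has the same most singular part as $Y_k$ if $\hbar=0$. In both cases that singular part must be cancelled by $Y_0$, which is a polynomial in $h$ with scalar coefficients. So at $\omega=0$, $A_k$ is a polynomial in $h$ and $B$ is a nonzero constant. The first fact makes $wk$ even, by Lemma \ref{rad}. The second shows that the even part of $B$ is nonzero, so $n$ is even by minimality.

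(c) Let $k$ be the least positive element of $\mathcal K$, and let $j$ be the largest index with $B_{k,j}\ne0$. The poles of $Y_k$ are simple and lie at the points $\nu=-\hbar(k+l)/2$, $l\in\mathcal K\setminus\{k\}$. At such a point $d_l$ is the only other eigenvalue equal to $d_k$. Since $Y$ has no pole, the residues of $Y_k$ and $Y_l$ are opposite.

For $w=1$, the operator $A_l$ has order $|l|$ in $p_r$ and a constant leading coefficient. A pole therefore requires $l\equiv k\pmod2$ and $|l|\le k+2j$. This leaves at most $2j+1$ nonzero values of $l$, and also $l=0$ if $k$ is even.

If $B_{k,j}$ has no pole at $\omega=0$, then clearing its poles gives a ladder of degree at most $N-k+1$, by (\ref{wt}). Otherwise $k$ is even, and we get a ladder of degree at most $N-k+2$. Its value at $\omega=0$ is a nonzero constant, because the $B_{0,j'}$ are scalars. Its even part is then a ladder of even degree at most $N-k+2$. In both cases $N_0\le N$.
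\end{proof}

\section{Summary and conclusions}

We collect the results in two theorems. In both, $R$ is normalized as in Theorem 1. An admissible $k$ is a positive integer, even if $R=ar^2$. The number $N_0(k,n)$ is given by (\ref{N0}), with $w=2$ for $R=a/r$ and $w=1$ otherwise.

\begin{theorem}
In classical mechanics, apart from free motion, the Kepler problem and the isotropic oscillator, $H$ has an additional integral of order at most $N$ if and only if $R$ is $0$, $a/r$ or $ar^2$ and $S$ satisfies
\[
k(\theta-\theta_0)=\sum_{j=1}^n\arcsin\frac{\alpha_j}{\sqrt{S(\theta)}}
\]
for some admissible $k$ and some $n$ with $N_0(k,n)\le N$. The constants $\alpha_j$ may be complex, and any branches for which $S$ is real are allowed.
\end{theorem}

This follows from Theorem 1, Propositions \ref{constr} and \ref{class}, and Proposition \ref{order}(b). For $N=3$ it reproduces the classical list of \cite{TW}. The family left there as an unsolved differential equation is the case $R=0$, $k=1$, $n=3$.

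\begin{theorem}
In quantum mechanics the following statements hold.
\begin{enumerate}
\item The Hamiltonian $H$ is superintegrable if and only if $R$ is $0$, $a/r$ or $ar^2$ and $S$ solves (\ref{hier}) for some admissible $k$ and some $m\ge0$.
\item Every system (\ref{hier}) has the Painlev\'e property. In particular, every superintegrable $S$ continues meromorphically along all paths that avoid the zeros of $\sin k(\theta-\theta_0)$.
\item Each solution of (\ref{hier}) gives an additional integral of order $N_0(k,n)$, with $n$ as in (\ref{n}). For almost all solutions there is none of lower order.
\item If there is an additional integral of order $N$, one can take $k\le N$ and $m<N$. If moreover $R$ is $0$ or $ar^2$ and $X$ is not finite-gap, one can take $N_0(k,n)\le N$.
\end{enumerate}
\end{theorem}

This follows from Theorem 1 and Propositions \ref{constr}, \ref{pain}, \ref{gen} and \ref{order}. Statements 1 and 2 prove the Painlev\'e conjecture for polar coordinates.

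The P\"oschl--Teller and $P_6$ families are the members $m=0$ and $m=1$ of the hierarchy. By Proposition \ref{gen}, almost all solutions with $m\ge2$ belong to neither family, for any rational step. The first of these new systems has $R=0$, $k=1$, $m=2$, $c=0$ and an integral of order five. By Proposition \ref{wp}, the Weierstrass potential must be removed from Theorem 3 of \cite{TW}, unless the elliptic function degenerates.

The list of superintegrable potentials is complete, but one question about orders is not settled here. For special quantum solutions with a Kepler term, or with a finite-gap $X$, we have only the bounds of Theorem 3 on the lowest order of an additional integral. We have also not addressed self-adjoint realizations, or the Cartesian part of the Painlev\'e conjecture.

\end{document}
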